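\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

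\begin{document}

\title{Curves in projective space with prescribed normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g$, let $L$ be a line bundle of degree $e$, and let $E$ be a vector bundle of rank $n-1\geq 2$ with determinant $L^2\otimes K_C$. Let $\M(E)$ be the space of immersions $C\to\PP^n$ with hyperplane bundle $L$ and normal bundle $E\otimes L$. We prove that $\M(E)$ is nonempty whenever the minimal slope of $E$ is large, which extends Sacchiero's existence theorem to every genus. When the expected codimension is at most $e/14-O_n(g+1)$, we prove that $\M(E)$ is irreducible and normal of the expected dimension, and that its general member is an embedding. In particular, every semistable bundle whose degree is large and allowed by adjunction is the normal bundle of a smooth curve. For arbitrary $E$, every component of $\M(E)$ has at least half the expected codimension, up to an error independent of $e$.
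\end{abstract}

\maketitle

\section{Introduction}
There are two basic questions about normal bundles of curves in projective space. Which vector bundles occur? When is the family of curves with a given normal bundle irreducible of the expected dimension? In this paper, we study both questions for an arbitrary smooth curve. The ground field $\Bbbk$ is algebraically closed of characteristic zero.

We begin with notation. Fix $n\geq3$, a smooth connected projective curve $C$ of genus $g$ with canonical bundle $K$, and a line bundle $L$ of degree $e$ on $C$. Let $U\subset H^0(L)^{n+1}$ be the open set of base-point-free tuples that define an unramified morphism $f:C\to\PP^n$. For $f\in U$, let $N_f=f^*T_{\PP^n}/T_C$ be the normal bundle and set
$$N(f)=N_f\otimes L^{-1}.$$
This bundle is globally generated, and has rank $n-1$ and determinant $L^2\otimes K$. For any vector bundle $E$ of this rank and determinant, define
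$$\M(E)=\{f\in U \mid N(f)\cong E\},\qquad u(E)=h^1(\End E)-g.$$
The number $u(E)$ is the codimension of $E$ in the stack of bundles with fixed determinant. It is therefore the \emph{expected codimension} of $\M(E)$ in $U$.

Most earlier work concerns $g=0$. Sacchiero \cite{Sa} proved that $\M(E)$ is nonempty if all summands of $E$ have degree at least $2$. In $\PP^3$, the loci are irreducible of the expected dimension by work of Eisenbud and Van de Ven \cite{EV1,EV2} and of Ghione and Sacchiero \cite{GS}. Miret \cite{Mi} proved the same in $\PP^n$ when only the lowest summand is special. Alzati and Re \cite{AR} then found a reducible example in $\PP^8$, and Coskun and Riedl \cite{CR} showed that there can be many components, of far larger dimension than expected. The survey \cite[\S3]{CLV2} asks for a description of the components and for sharp bounds on their dimensions.

Less is known in positive genus. Hulek and Sacchiero \cite{HS} studied elliptic curves in $\PP^3$. Ballico and Ramella \cite{BR} proved that a \emph{general} stable bundle of rank $n-1$ and degree $(n+1)e+2g-2$ is a normal bundle when $g\geq2$ and $e$ exceeds $(5n-8)g+2n^2-5n+4$. More recent work establishes the stability of the normal bundle of a general curve (see \cite{CLV1,CS,Ran,CLV2}).

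Our first theorem realizes every sufficiently positive bundle, however unstable. Throughout, $B$ denotes a sufficiently large constant that depends only on $n$.

\begin{theorem*}[Theorem \ref{thm-existence}]
If $\mu_{\min}(E)\geq B(g+1)$, then $\M(E)$ is nonempty.
\end{theorem*}

Our second theorem says that the behavior found by Eisenbud and Van de Ven persists in every genus and every $\PP^n$, in a range that grows linearly with the degree.

\begin{theorem*}[Theorem \ref{thm-main}]
If $e\geq 14u(E)+B(g+1)$, then $\M(E)$ is a nonempty, irreducible, normal local complete intersection of codimension $u(E)$. Its general member is an embedding.
\end{theorem*}

Consequently, \emph{every} semistable bundle of rank $n-1$ and degree $(n+1)e+2g-2$ is the normal bundle of an embedding of $C$ in $\PP^n$, once $e$ exceeds a linear function of $g$. These embeddings form exactly $(n+1)^{2g}$ irreducible families. Moreover, subject to a necessary parity condition, every $\PP^{n-2}$-bundle over every curve is the exceptional divisor of the blowup of $\PP^n$ along a smooth curve (see Corollary \ref{cor-all}).

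Outside the linear range the expected dimension can fail, but the failure is limited.

\begin{theorem*}[Theorem \ref{thm-half}]
For any $E$, every component $Z$ of $\M(E)$ satisfies
$$\tfrac12u(E)-B(g+1)\leq\codim Z\leq u(E).$$
\end{theorem*}

The factor $\frac12$ is the best constant independent of $n$. The linear range has the correct order, since for $n\geq4$ there are loci of excess dimension with $u(E)\leq 2e+3n-6$. We do not determine the best constant in place of $14$, and we do not compute $B$. The curves constructed in the first theorem are immersed but usually not embedded.

The main difficulty is that $N(f)$ depends on both $f$ and its derivative, so its deformation theory is not $\OO_C$-linear. We compare the deformations $x$, $tx$ and $t^2x$ for a rational function $t$. Their finite differences isolate an $\OO_C$-linear term, which can be estimated using slopes. This shows that the map $f\mapsto N(f)$ is smooth outside a set whose codimension grows linearly with $e$. The argument is similar in spirit to the Weyl differencing that Browning and Sawin \cite{BS} use to bound the locus of non-free rational curves on a hypersurface.

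\subsection*{Organization of the paper} Section \ref{sec-prelim} fixes conventions and describes the Kodaira--Spencer map. In \S\ref{sec-cones}, we prove the existence theorem using curves on cones. In \S\ref{sec-dim}, we bound the dimension of every component. In \S\ref{sec-second}, we bound the locus where the Kodaira--Spencer map is not surjective, and in \S\ref{sec-irred} we deduce irreducibility. Section \ref{sec-examples} contains examples.

\section{Preliminaries}\label{sec-prelim}
In this section, we record estimates for vector bundles on $C$ and set up the deformation theory of the normal bundle.

\subsection{Conventions}
A quantity is \emph{bounded} if its absolute value is at most $g+1$ times a constant depending only on $n$. We write $x\lesssim y$ if $x\leq y+z$ with $z$ bounded, and $x\approx y$ if $x-y$ is bounded. A \emph{bounded divisor} is an effective divisor of bounded degree. These constants never depend on $B$, which is chosen last. The rank of every bundle below is at most a constant depending only on $n$.

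Fix a nonconstant rational function $t$ on $C$ whose polar divisor $P$ has degree at most $g+1$. The polar divisor of $dt$ is at most $2P$.

\subsection{Slopes}
The \emph{slopes} $\mu_1\leq\dots\leq\mu_r$ of a bundle $F$ of rank $r$ are the slopes of its Harder--Narasimhan factors, each repeated according to the rank of the factor. Set
$$\mu_{\min}(F)=\mu_1,\qquad\mu_{\max}(F)=\mu_r,\qquad w(F)=\sum_{i<j}(\mu_j-\mu_i).$$
In characteristic zero, the slopes of a tensor product are the pairwise sums of the slopes, and pullback by a cover of degree $d$ multiplies the slopes by $d$ \cite[\S\S3.1--3.2]{HL}.

\begin{lemma}\label{lem-slopes}
Let $F$ be as above.
\begin{enumerate}
\item We have $h^0(F)\approx\sum\max(\mu_i,0)$ and $h^1(F)\approx\sum\max(-\mu_i,0)$. In particular, $h^1(F)$ is bounded if $F$ is globally generated, and $h^1(\End F\otimes A)\approx w(F)$ for any line bundle $A$ of bounded degree.
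\item A subsheaf of rank $k$ has degree at most the sum of the $k$ largest slopes. The sum of any $k$ slopes differs from $k\mu(F)$ by at most $w(F)/r$.
\item If $\mu_{\min}(F)>2g-1$, then $F$ is globally generated and $H^1(F)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A semistable bundle of rank $r'$ and slope $\mu\geq0$ has no sections vanishing at $\lfloor\mu\rfloor+1$ points, so it has at most $r'(\mu+1)$ independent sections. This bounds $h^0(F)$ from above. For the lower bound, apply Riemann--Roch to the part of the Harder--Narasimhan filtration with nonnegative slopes. Serre duality gives the rest of (1), and also (3). The first assertion of (2) is standard. The second follows from
$$\sum_{i\in I,\ j\notin I}(\mu_i-\mu_j)=r\sum_{i\in I}\mu_i-|I|\deg F.\qedhere$$
\end{proof}

\begin{lemma}\label{lem-HN}
For a family of vector bundles $F_z$ on $C$ parameterized by a variety $Z$, the Kodaira--Spencer map $T_zZ\to H^1(\End F_z)$ has bounded rank at a general point $z$.
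\end{lemma}
\begin{proof}
Over a dense open subset of $Z$, the Harder--Narasimhan filtrations form a filtration of the family by subbundles \cite[Theorem 2.3.2]{HL}. There the Kodaira--Spencer map factors through $H^1$ of the bundle of endomorphisms preserving the filtration. That bundle has nonnegative slopes, so Lemma \ref{lem-slopes}(1) applies.
\end{proof}

\subsection{The Kodaira--Spencer map}
Let $V=H^0(L)^{n+1}$ and $\cW=\OO_C^{n+1}$. For an effective divisor $\Gamma$, let $V(-\Gamma)\subset V$ consist of the tuples vanishing along $\Gamma$. Let $\cP$ be the dual of the bundle $P^1(L)$ of principal parts. It is an extension
$$0\longrightarrow L^{-1}\longrightarrow\cP\longrightarrow\ell\longrightarrow0,\qquad \ell=L^{-1}\otimes K^{-1}.$$
The $1$-jet of $x\in V$ is a homomorphism $jx:\cP\to\cW$, given locally by $(x,x')$. We have $\Hom(\cP,\cW)=j(V)\oplus\Hom(\ell,\cW)$. If $x\in V(-3P)$, then $jx$ vanishes along $2P$, the homomorphism $x\,dt\in\Hom(\ell,\cW)$ vanishes along $P$, and
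\begin{equation}\label{eq-leibniz}
j(tx)=t\,jx+x\,dt,\qquad j(t^2x)=t^2jx+2t\,x\,dt.
\end{equation}

For $f\in U$, write $N=N(f)$ and $T=f^*T_{\PP^n}\otimes L^{-1}=\cW/L^{-1}$. The bundle $T$ has rank $n$ and degree $e$, and there are exact sequences
\begin{gather}
0\longrightarrow\cP\stackrel{jf}{\longrightarrow}\cW\stackrel{\pi}{\longrightarrow}N\longrightarrow0,\label{eq-jet}\\
0\longrightarrow\ell\stackrel{\iota}{\longrightarrow}T\stackrel{\pi}{\longrightarrow}N\longrightarrow0.\label{eq-normal}
\end{gather}
The second is the pushout of the first along $\cP\to\ell$. Let $\partial:\Hom(\cP,N)\to\Ext^1(N,N)$ be the connecting map. Up to sign, the Kodaira--Spencer map of the family of bundles $N(f)$ is
$$\kappa:V\longrightarrow\Ext^1(N,N),\qquad\kappa(x)=\partial(\pi\circ jx).$$
Thus $\kappa(x)=0$ if and only if $x$ has a \emph{lift}, by which we mean a homomorphism $\alpha:\cW\to N$ with $\pi\circ jx+\alpha\circ jf=0$.

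Let $\cB$ be the stack of rank $n-1$ bundles on $C$ together with an isomorphism of the determinant with $L^2\otimes K$. It is smooth, and its tangent space at $N$ is $H^1(\End_0N)$, where $\End_0$ denotes trace-free endomorphisms. The morphism
$$\nu:U\longrightarrow\cB,\qquad f\longmapsto N(f)$$
is smooth at $f$ exactly when $\kappa(V)=H^1(\End_0N)$. The bundles isomorphic to $E$ form a smooth locally closed substack $[E]\subset\cB$ of codimension $u(E)$. We give $\M(E)$ the scheme structure of $\nu^{-1}[E]$. It is then locally defined by $u(E)$ equations.

\section{Curves on cones}\label{sec-cones}
In this section, we prove the existence theorem. Like Sacchiero's rational curves \cite{Sa}, our curves lie on cones. Passing through the vertex produces a line subbundle of the normal bundle. In positive genus we must also control the resulting extension class.

\begin{theorem}\label{thm-existence}
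Let $E$ be a bundle of rank $n-1$ with determinant $L^2\otimes K$. If $\mu_{\min}(E)\geq B(g+1)$, then $\M(E)$ is nonempty.
\end{theorem}

To obtain subbundles of odd degree, we allow cusps at the intermediate stages. Let $f\in H^0(L)^{k+1}$ be base-point-free and nonconstant, with ramification divisor $R$. Let $\cP_f$ be the saturation of the image of $jf:\cP\to\OO^{k+1}$, and set $N(f)=\OO^{k+1}/\cP_f$. Then $\cP_f/\cP\cong\OO_R$ and $\det N(f)=L^2\otimes K(-R)$.

We will use the following data. Let $R+S$ be a reduced divisor of degree at most $n$, with $R$ and $S$ effective, and put $\bar R=R+S$. Let $\bar f\in H^0(\bar L)^k$ be base-point-free with ramification divisor $\bar R$, and put $\bar E=N(\bar f)$. Let $A$ be a line bundle and set
$$L=\bar L\otimes A,\qquad H=A^2(S).$$
Let $\bar\partial:\Hom(\cP_{\bar f},H)\to\Ext^1(\bar E,H)$ be the connecting map. For $q\in H^0(A)$ and $h\in H^0(L)$, define
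$$\{q,h\}=q^2\,j(h/q)\in H^0(P^1(\bar L)\otimes A^2).$$
Locally $\{q,h\}=(qh,\ qh'-q'h)$, so this expression is bilinear.

\begin{lemma}\label{lem-cone}
Suppose that the zero divisor $Z_q$ of $q$ is reduced and disjoint from $\bar R$, and that
\begin{enumerate}
\item[(i)] $h$ does not vanish at any point of $Z_q$;
\item[(ii)] as a rational functional on $\cP_{\bar f}$, the jet $j(h/q)$ is regular at every point of $R$ and at no point of $S$.
\end{enumerate}
Then $f=(q\bar f,h)$ is base-point-free with ramification divisor $R$, and $N(f)$ is the extension of $\bar E$ by $H$ with class $\pm\bar\partial\{q,h\}$.
\end{lemma}
\begin{proof}
By (i), $f$ is base-point-free and $h/q$ has simple poles along $Z_q$. Together with (ii), this shows that $j(h/q)$ is a homomorphism $\cP_{\bar f}\to\OO(2Z_q+S)\cong H$ that is surjective at the points of $Z_q+S$. Let $N'$ be the cokernel of
$$(j\bar f,\ j(h/q)):\cP_{\bar f}\longrightarrow\OO^k\oplus\OO(2Z_q+S).$$
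It is the stated extension. The map $\OO^k\oplus\OO\to N'$ is surjective because $\cP_{\bar f}$ surjects onto $\OO(2Z_q+S)/\OO$. Its kernel is a subbundle that agrees generically with $\cP_f$, so $N'=N(f)$. By (ii), $f$ is ramified at each point of $R$. Comparing the degrees of $N'$ and $N(f)$ shows that there is no further ramification.
\end{proof}

\begin{lemma}\label{lem-onto}
Suppose that $\Ext^1(\bar E,H)$ has bounded dimension, and that $\deg A$ and $\deg\bar L$ exceed a sufficiently large multiple of $g+1$. Then for general $q$ and every $y\in C$, the map
$$H^0(L(-2\bar R-y))\longrightarrow\Ext^1(\bar E,H),\qquad h\longmapsto\bar\partial\{q,h\}$$
is surjective.
\end{lemma}
\begin{proof}
Otherwise, for general $q$ there are a point $y$ and a nonzero functional $\theta$ on $\Ext^1(\bar E,H)$ that kills the image. The pairs $(y,[\theta])$ form a variety of bounded dimension. Hence one fixed pair works for all $q$ in a linear subspace $V_0\subset H^0(A)$ of bounded codimension. We regard $\theta$ as a functional on $\Hom(\cP_{\bar f},H)$. This space contains all sections of $P^1(\bar L)\otimes A^2$ that vanish along $\bar R$.

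The sections $q\in V_0$ that vanish along $P$ and satisfy $tq\in V_0$ again form a subspace of bounded codimension. It therefore contains a pencil $\Pi$ whose base divisor $\Gamma_0\geq P$ is bounded. Since $L\otimes A^{-1}=\bar L$ has large degree, the base-point-free pencil trick gives
\begin{equation}\label{eq-pencil}
\Pi\cdot H^0(L(-\Gamma))=H^0(A\otimes L(-\Gamma_0-\Gamma))
\end{equation}
for each of the two bounded divisors $\Gamma$ used below.

First take $\Gamma=2\bar R+y+P$. For $q\in\Pi$ and $h\in H^0(L(-\Gamma))$, the functional $\theta$ kills
$$\{q,th\}-\{tq,h\}=2qh\,dt.$$
By \eqref{eq-pencil}, it kills $H^0(K\otimes A\otimes L(-\Gamma_1))$, where $\Gamma_1=\Gamma_0+\Gamma+\operatorname{div}(dt)\geq2\bar R+y$.

Next take $\Gamma=2\Gamma_1$. For $q\in\Pi$ and $h\in H^0(L(-\Gamma))$, the section $\{q,h\}$ vanishes along $\Gamma_1$ and is killed by $\theta$. It maps to $qh$ in the sequence
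$$0\longrightarrow K\otimes A\otimes L\longrightarrow P^1(\bar L)\otimes A^2\longrightarrow A\otimes L\longrightarrow0.$$
By \eqref{eq-pencil} and the previous paragraph, $\theta$ kills every section of the middle term that vanishes along $\Gamma_0+2\Gamma_1$. Thus it kills $\Hom(\cP_{\bar f},H(-\Gamma_2))$ for the bounded divisor $\Gamma_2=\Gamma_0+2\Gamma_1+S$. However, $H^1(H(-\Gamma_2))=0$, so both maps in
$$\Hom(\cP_{\bar f},H(-\Gamma_2))\longrightarrow\Ext^1(\bar E,H(-\Gamma_2))\longrightarrow\Ext^1(\bar E,H)$$
are surjective. Hence $\theta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
We prove the following statement by induction on $k$, for $2\leq k\leq n$. Let $R$ be a reduced effective divisor of degree at most $n-k$, let $L$ be a line bundle, and let $E$ be a bundle of rank $k-1$ with $\det E\cong L^2\otimes K(-R)$ and $\mu_{\min}(E)\geq B(g+1)$. Then there is a base-point-free $f\in H^0(L)^{k+1}$ with ramification divisor $R$ and $N(f)\cong E$. The theorem is the case $k=n$.

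Let $k=2$. Trivialize $L$ near $R$ and consider the sections whose derivative vanishes at each point of $R$. Since $\deg L$ is large, these sections separate $1$-jets away from $R$ and attain the vanishing orders $0$ and $2$ at each point of $R$. Three general such sections define a map $f$ with ramification divisor $R$. Then $N(f)\cong E$, since these are line bundles with the same determinant.

Let $k\geq3$. Choose a line subbundle $H\subset E$ of maximal degree and put $\bar E=E/H$. Riemann--Roch, applied to twists of the maximal destabilizing subbundle, gives $\deg H\geq\mu_{\max}(E)-g$. Taking preimages in $E$ of subbundles of $\bar E$ then gives $\mu_{\max}(\bar E)\leq\mu_{\max}(E)+g$. By Lemma \ref{lem-slopes}(1), $\Ext^1(\bar E,H)$ has bounded dimension. Also, $\mu_{\min}(\bar E)\geq\mu_{\min}(E)$.

Let $S=0$ if $\deg H$ is even, and let $S$ be a point outside $R$ otherwise. Write $H\cong A^2(S)$, and put $\bar L=L\otimes A^{-1}$ and $\bar R=R+S$. Then $\det\bar E\cong\bar L^2\otimes K(-\bar R)$, so by induction $\bar E\cong N(\bar f)$ for some $\bar f$ with ramification divisor $\bar R$. Up to a bounded error, $\deg A$ and $\deg\bar L$ are at least $B(g+1)/2$. Thus Lemma \ref{lem-onto} applies. Fix a general $q$.

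Regularity of $j(h/q)$ on $\cP_{\bar f}$ at a point of $\bar R$ is one nontrivial linear condition on the $1$-jet of $h$ there. Hence some $h_0\in H^0(L)$ satisfies (ii), and then so does every element of $h_0+H^0(L(-2\bar R))$. By Lemma \ref{lem-onto}, the elements $h$ of this coset for which $\bar\partial\{q,h\}$ is the class of $E$ form a nonempty affine space. For $y\in Z_q$, we can change the value $h(y)$ and then restore the class by adding a section of $L(-2\bar R-y)$. So a general element of this affine space satisfies (i). Lemma \ref{lem-cone} completes the induction.
\end{proof}

\section{Bounds on the dimension}\label{sec-dim}
In this section, we show that the rank of $\kappa$ is always at least about half the dimension of its target.

\begin{proposition}\label{prop-first}
Let $Z\subset U$ be an irreducible subvariety of codimension $c$. Let $f\in Z$ be general and let $k$ be the rank of $\kappa$ at $f$. Then
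$$k\leq\codim_V(T_fZ\cap\ker\kappa)\lesssim c,\qquad w(T)\lesssim c,\qquad w(N)\lesssim2k.$$
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{lem-HN}.

The Kodaira--Spencer map for $T$ is the composition
$$V=\Hom(L^{-1},\cW)\longrightarrow\Hom(L^{-1},T)\longrightarrow\Ext^1(T,T)$$
(compare \cite[\S2.2]{CR}). Its cokernel has bounded dimension because $h^1(\OO_C)$ and $h^1(T)$ are bounded. By Lemma \ref{lem-HN}, it has bounded rank on $T_fZ$. Hence $c\gtrsim h^1(\End T)\approx w(T)$.

Similarly, the map $\Hom(\cP,\cW)\to\Ext^1(N,N)$ given by $b\mapsto\partial(\pi b)$ has cokernel of bounded dimension, because $h^1(\End\cP)$ and $h^1(N)$ are bounded. The elements $x\,dt$ with $x\in V(-3P)$ form a subspace of bounded codimension in $\Hom(\ell,\cW)$. By \eqref{eq-leibniz}, the subspace
$$j(V)+t\cdot j(V(-3P))\subset\Hom(\cP,\cW)$$
therefore has bounded codimension. The image of the first summand in $\Ext^1(N,N)$ has dimension $k$.

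For $x\in V(-3P)$, the homomorphism $\pi\circ jx$ defines a class in $\Ext^1(N,N(-2P))$. The natural map to $\Ext^1(N,N)$ sends this class to $\kappa(x)$ and has kernel of bounded dimension. So these classes span a space of dimension $\lesssim k$. The image of the second summand is the image of this space under $t:N(-2P)\to N$. We conclude that $w(N)\approx h^1(\End N)\lesssim2k$.
\end{proof}

\begin{theorem}\label{thm-half}
Every irreducible component $Z$ of $\M(E)$ satisfies
$$\tfrac12u(E)-B(g+1)\leq\codim Z\leq u(E).$$
\end{theorem}
\begin{proof}
The upper bound holds because $\M(E)$ is locally defined by $u(E)$ equations. Since $u(E)\approx w(E)$, the lower bound follows from Proposition \ref{prop-first}.
\end{proof}

\section{The obstructed locus}\label{sec-second}
For an effective divisor $\Delta$ of degree at most $2$, define the closed set
$$\Ob(\Delta)=\{f\in U\mid\kappa(V(-\Delta))\neq H^1(\End_0N(f))\}.$$
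Thus $\Ob(0)$ is the locus where $\nu$ is not smooth. Nonzero divisors will be used to separate points. In this section, we prove the following estimate.

\begin{theorem}\label{thm-obstructed}
Every component of $\Ob(\Delta)$ has codimension $\gtrsim e/14$ in $U$.
\end{theorem}

By Serre duality, a point of $\Ob(\Delta)$ carries a homomorphism $\phi:N\to N\otimes K$ that annihilates $\kappa(V(-\Delta))$ and is not \emph{scalar}, that is, not a $1$-form times the identity. We attach a quadratic form to $\phi$. We bound its rank from below in terms of slopes, and from above in terms of the codimension.

\subsection{A quadratic form}
In this subsection, \eqref{eq-normal} may be any exact sequence of bundles of ranks $1$, $n$ and $n-1$. Let $\varepsilon\in\Ext^1(N,\ell)$ be its class. Let $\cS$ be the kernel of the surjection
$$\mathcal{H}om(\ell,T)\oplus\mathcal{H}om(T,N)\longrightarrow\mathcal{H}om(\ell,N),\qquad(\delta,\alpha)\longmapsto\pi\delta+\alpha\iota.$$
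For $\phi:N\to N\otimes K$, define a symmetric bilinear form on $H^0(\cS)$ by
$$Q_\phi\big((\delta_1,\alpha_1),(\delta_2,\alpha_2)\big)=\varepsilon\,\phi\,(\alpha_1\delta_2+\alpha_2\delta_1)\in\Ext^1(\ell,\ell\otimes K)=\Bbbk.$$
By cyclicity of the trace, this is the Serre duality pairing $\langle\phi,\partial(\alpha_1\delta_2+\alpha_2\delta_1)\rangle$.

\begin{lemma}\label{lem-scalar}
If $\phi$ is scalar, then $Q_\phi=0$.
\end{lemma}
\begin{proof}
Choose local splittings $\sigma_i:N\to T$ and $\tau_i:T\to\ell$ with $\iota\tau_i+\sigma_i\pi=1$. Then $\varepsilon$ is represented by a cocycle with $\sigma_j-\sigma_i=\iota\varepsilon_{ij}$ and $\tau_j-\tau_i=-\varepsilon_{ij}\pi$. Set
$$F_i=(\tau_i\delta_1)(\tau_i\delta_2)-\operatorname{tr}(\alpha_1\sigma_i\alpha_2\sigma_i).$$
Expanding, and using $\alpha_1\iota=-\pi\delta_1$ and $\alpha_2\iota=-\pi\delta_2$, we get $F_j-F_i=\varepsilon_{ij}(\alpha_1\delta_2+\alpha_2\delta_1)$. So $\varepsilon(\alpha_1\delta_2+\alpha_2\delta_1)=0$ in $H^1(\OO_C)$.
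\end{proof}

\begin{proposition}\label{prop-lower}
Put $m=\mu(N)$, $a=\mu_{\max}(T)$, $v=na-\deg T$ and $w=w(N)$. If $m\geq a$ and $\phi$ is not scalar, then
$$\tfrac12\rk Q_\phi\ \gtrsim\ (n-2)(m-a)-v-\Big(3+\frac1{n-1}\Big)w.$$
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to the case where $\phi$ has a kernel.} We pass to a spectral cover (see \cite{BNR}). Take a reduced irreducible component of the curve of eigenvalues of $\phi$ in the total space of $K$. It is a spectral curve of some degree $d\leq n-1$ over $C$, so it has arithmetic genus $d^2(g-1)+1$. Let $p:\tilde C\to C$ be its normalization. The genus of $\tilde C$ and the degree of the ramification divisor are bounded. Pull back the exact sequence, and let $\tilde\phi$ be the composition of $p^*\phi$ with $p^*K\to K_{\tilde C}$. We claim that
\begin{equation}\label{eq-cover}
\rk Q_{\tilde\phi}\approx d\cdot\rk Q_\phi.
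\end{equation}

Contracting $\varepsilon$ with the $\OO_C$-bilinear map $\phi(\alpha_1\delta_2+\alpha_2\delta_1)$ gives a class in $\Ext^1(\cS,\cS^*\otimes K)$. Let $F$ be the corresponding extension. Its connecting map $H^0(\cS)\to H^1(\cS^*\otimes K)=H^0(\cS)^*$ is $Q_\phi$, so
$$\rk Q_\phi=h^0(\cS)+h^0(\cS^*\otimes K)-h^0(F).$$
The three corresponding bundles on $\tilde C$ contain the pullbacks of these three bundles with bounded colength. Lemma \ref{lem-slopes}(1) now gives \eqref{eq-cover}.

Pullback also multiplies $m,a,v,w$ by $d$, so we may replace $C$ by $\tilde C$. There $\phi$ has an eigenvalue that is a global $1$-form. By Lemma \ref{lem-scalar}, subtracting it does not change $Q_\phi$. We may therefore assume that the generic rank $r$ of $\phi$ satisfies $1\leq r\leq n-2$.

\emph{Step 2: an isotropic subspace.} Let $\cK\subset T$ be the kernel of $\phi\pi$, a subbundle of rank $n-r$. Let $\cI=T/\cK$, which is the image of $\phi$ in $N\otimes K$. Let $I\subset H^0(\cS)$ consist of the pairs $(\delta,\alpha)$ with $\delta\in\Hom(\ell,\cK)$.

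If $(\delta_1,\alpha_1)\in I$, then $\phi\alpha_1\iota=-\phi\pi\delta_1=0$. Hence $\phi\alpha_1=\psi\pi$ for some $\psi:N\to N\otimes K$. For any $(\delta_2,\alpha_2)\in H^0(\cS)$, we get $\varepsilon\phi\alpha_1\delta_2=-\varepsilon\psi\alpha_2\iota$. This is zero by cyclicity of the trace, because $\iota\varepsilon=0$. Therefore
$$Q_\phi\big((\delta_1,\alpha_1),(\delta_2,\alpha_2)\big)=\varepsilon\phi\alpha_2\delta_1.$$
By symmetry, this vanishes when both pairs lie in $I$. So $I$ is isotropic, and $\rk Q_\phi$ is at least twice the rank of the pairing between $I$ and $H^0(\cS)$.

The cokernel of $I\to\Hom(\ell,\cK)$ embeds in $\Ext^1(N,N)$. The cokernel of $H^0(\cS)\to\Hom(T,N)$ embeds in $\Ext^1(\ell,\ell)$. Hence
\begin{equation}\label{eq-rho}
\tfrac12\rk Q_\phi\gtrsim\rho-w,
\end{equation}
where $\rho$ is the rank of the pairing $\varepsilon\phi\alpha\delta$ on $\Hom(\ell,\cK)\times\Hom(T,N)$.

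\emph{Step 3: estimating $\rho$.} By Serre duality, $\rho$ is the rank of the composition
$$\Hom(T,N)\longrightarrow\Hom(\cK,N)\stackrel{\varepsilon\phi}{\longrightarrow}\Ext^1(\cK,\ell\otimes K).$$
The cokernel of the first map embeds in $\Ext^1(\cI,N)$. This is a quotient of $\Ext^1(N\otimes K,N)$, so its dimension is $\lesssim w$.

Let $A$ be a line bundle of degree $\lfloor a\rfloor+2g$. By Lemma \ref{lem-slopes}(3), $\cK^*\otimes A$ is globally generated, so there is an injection $\cK\to A^{\oplus(n-r)}$. By Lemma \ref{lem-slopes}(2), its colength $X$ satisfies
$$X=(n-r)\deg A-\deg T+\deg\cI\ \lesssim\ v+r(m-a)+\frac w{n-1}.$$
The kernel of $\Ext^1(A^{\oplus(n-r)},\ell\otimes K)\to\Ext^1(\cK,\ell\otimes K)$ has dimension at most $X$. Consequently,
$$\rho\gtrsim(n-r)\rho_0-X-w,$$
where $\rho_0$ is the rank of $\varepsilon\phi:\Hom(A,N)\to\Ext^1(A,\ell\otimes K)$.

Since $\deg A>a+2g-2$, we have $\Hom(A,T\otimes K)=0$. So $\varepsilon$ is injective on $\Hom(A,N\otimes K)$. Let $\mu_1\leq\dots\leq\mu_{n-1}$ be the slopes of $N$. As $\ker\phi$ has corank $r$ in $N$, parts (1) and (2) of Lemma \ref{lem-slopes} give
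$$\rho_0=h^0(N\otimes A^{-1})-h^0(\ker\phi\otimes A^{-1})\ \gtrsim\ \sum_{i=1}^r\max(\mu_i-\deg A,0)\ \gtrsim\ r(m-a)-\frac w{n-1}.$$
Combining the last three displays, we obtain
$$\rho\gtrsim r(n-r-1)(m-a)-v-\frac{n-r+1}{n-1}\,w-w.$$
Finally, $r(n-r-1)\geq n-2$ and $n-r+1\leq n$. The proposition follows from \eqref{eq-rho}.
\end{proof}

\subsection{The second variation}
We return to the sequence \eqref{eq-normal} attached to a map $f$.

\begin{proposition}\label{prop-upper}
Let $Z$ be a component of $\Ob(\Delta)$ of codimension $c$, with its reduced structure. Let $f\in Z$ be general and let $k$ be the rank of $\kappa$ at $f$. Then there is a non-scalar $\phi:N\to N\otimes K$ with $\rk Q_\phi\lesssim3c-k$.
\end{proposition}
\begin{proof}
Choose a non-scalar $\phi$ that annihilates $\kappa(V(-\Delta))$.

\emph{Step 1: differentiating along $Z$.} Let $x_1\in T_fZ$ and $x_2\in V(-\Delta)$ have lifts $\alpha_1$ and $\alpha_2$. We claim that
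\begin{equation}\label{eq-hessian}
\big\langle\phi,\ \partial(\alpha_1\circ jx_2+\alpha_2\circ jx_1)\big\rangle=0.
\end{equation}
The spaces $\Ext^1(N,N)/\kappa(V(-\Delta))$ are the fibers of a coherent sheaf on $Z$. Its formation commutes with base change, since $C$ is a curve. Near the general point $f$ it is locally free, so $\phi$ extends to a local section of its dual.

Restrict this section to the first-order arc $f+\eta x_1$ in $Z$, where $\eta^2=0$. Over this arc, \eqref{eq-jet} becomes the exact sequence with terms $\cP[\eta]$, $\cW[\eta]$, $N[\eta]$ and maps $jf+\eta\,jx_1$ and $\pi+\eta\alpha_1$. We have
$$(\pi+\eta\alpha_1)\circ jx_2+\alpha_2\circ(jf+\eta\,jx_1)=\eta\,(\alpha_1\circ jx_2+\alpha_2\circ jx_1).$$
The connecting map kills the second term on the left. So the Kodaira--Spencer class of $x_2$ over the arc is $\eta\,\partial(\alpha_1\circ jx_2+\alpha_2\circ jx_1)$. The extension of $\phi$ annihilates this class, which proves \eqref{eq-hessian}.

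\emph{Step 2: taking differences.} Let $G_2$ be the vector space of triples $(x,\alpha,\beta)$ with
$$x\in V(-\Delta-3P),\qquad\alpha\in\Hom(\cW,N(-P)),\qquad\beta\in\Hom(\cW,N(-2P))$$
that satisfy
\begin{equation}\label{eq-triple}
\pi\circ(x\,dt)+\alpha\circ jf=0,\qquad\pi\circ jx+\beta\circ jf=0.
\end{equation}
By \eqref{eq-leibniz}, the vectors $x$, $tx$, $t^2x\in V(-\Delta)$ have the lifts $\beta$, $t\beta+\alpha$, $t^2\beta+2t\alpha$. Let $G_1\subset G_2$ be the subspace where these three vectors lie in $T_fZ$.

Take $(x_1,\alpha_1,\beta_1)\in G_1$ and $(x_2,\alpha_2,\beta_2)\in G_2$. Apply \eqref{eq-hessian} with these lifts to the pairs
$$(t^2x_1,x_2),\qquad(tx_1,tx_2),\qquad(x_1,t^2x_2),$$
and add the results with coefficients $1,-2,1$. After expanding by \eqref{eq-leibniz}, all terms containing some $\beta_i$ or $jx_i$ cancel. What remains is
\begin{equation}\label{eq-difference}
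-2\,\big\langle\phi,\ \partial\big(\alpha_1\circ(x_2\,dt)+\alpha_2\circ(x_1\,dt)\big)\big\rangle=0.
\end{equation}
For a triple in $G_2$, let $\delta\in\Hom(\ell,T)$ be the image of $x\,dt$. The first equation in \eqref{eq-triple} says exactly that $\alpha$ factors through $T$ and that $(\delta,\alpha)\in H^0(\cS)$. Let $\bar G_i$ be the image of $G_i$ in $H^0(\cS)$. Then \eqref{eq-difference} reads $Q_\phi(\bar G_1,\bar G_2)=0$, so
$$\rk Q_\phi\leq\codim\bar G_1+\codim\bar G_2.$$

\emph{Step 3: counting conditions.} The map $\Hom(\ell,\cW)\to\Hom(\ell,T)$ has cokernel of dimension at most $h^1(K)=1$. The elements $x\,dt$ with $x\in V(-\Delta-3P)$ have bounded codimension in $\Hom(\ell,\cW)$. Vanishing along $P$ imposes a bounded number of conditions on $\alpha$. Hence the pairs $(x,\alpha)$ satisfying the first equation of \eqref{eq-triple} map onto a subspace of bounded codimension in $H^0(\cS)$.

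The obstruction to finding $\beta$ is a class in $\Ext^1(N,N(-2P))$ that depends linearly on $x$. As in the proof of Proposition \ref{prop-first}, these classes span a space of dimension $\lesssim k$. So $\codim\bar G_2\lesssim k$.

By Proposition \ref{prop-first}, $T_fZ\cap\ker\kappa$ has codimension $\lesssim c-k$ in $\ker\kappa$. The vectors $x,tx,t^2x$ already lie in $\ker\kappa$, so $\codim\bar G_1\lesssim k+3(c-k)$. Adding the two bounds gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-obstructed}]
We use the notation of Propositions \ref{prop-lower} and \ref{prop-upper}, so that $m\approx2e/(n-1)$ and $a=(e+v)/n$. Lemma \ref{lem-slopes}(2) gives $v\leq w(T)$. Thus Proposition \ref{prop-first} gives
$$k\lesssim c,\qquad v\lesssim c,\qquad w\lesssim2k.$$
If $m<a$, then $c\gtrsim v>nm-e\gtrsim e$, and we are done.

Otherwise, put $s=\frac2{n(n-1)}$. Then $(n-2)(m-a)\approx(1-s)e-(1-\frac2n)v$. The two bounds on $\rk Q_\phi$ yield
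$$(1-s)e\ \lesssim\ \frac{3c-k}2+\Big(6+\frac2{n-1}\Big)k+\Big(2-\frac2n\Big)v\ \lesssim\ (9+s)c.$$
Since $s\leq\frac13$, we conclude that $e\lesssim14c$.
\end{proof}

\section{Irreducibility}\label{sec-irred}
In this section, we pass from the local estimate to a global statement. Every component of $\M(E)$ degenerates to plane curves, which gives connectedness. We then apply Grothendieck's connectedness theorem, in the manner of Fulton and Lazarsfeld \cite{FL}.

\begin{theorem}\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}\label{thm-grothendieck}
Let $A$ be a complete Noetherian local domain of dimension $d$, and let $J\subsetneq A$ be an ideal generated by $k$ elements. Then the complement in $\operatorname{Spec}A/J$ of any closed subset of dimension less than $d-k-1$ is connected.
\end{theorem}

Let $D\subset\cB$ be the closure of $[E]$, with its reduced structure.

\begin{theorem}\label{thm-main}
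Let $E$ be a bundle of rank $n-1$ with determinant $L^2\otimes K$, and assume that $e\geq14u(E)+B(g+1)$. Then $\M(E)$ is a nonempty, irreducible, normal local complete intersection of codimension $u(E)$ in $U$. Its closure is $\nu^{-1}(D)$, and its general member is an embedding.
\end{theorem}
\begin{proof}
Write $u=u(E)$. Let $\Omega\subset U$ be the union of $\Ob(0)$ and the locus where $H^1(N(f))\neq0$. On the latter locus $\mu_{\min}(N(f))\leq2g-2$, so $w(N(f))\gtrsim2e$ by Lemma \ref{lem-slopes}(2). Its codimension is therefore $\gtrsim e$ by Proposition \ref{prop-first}. Lemma \ref{lem-slopes}(2) also gives $(n-1)\mu_{\min}(E)\gtrsim2e-u$. By Theorem \ref{thm-obstructed}, we can choose $B$ so that
\begin{itemize}
\item $\Omega$ and all the sets $\Ob(\Delta)$ have codimension at least $u+3$;
\item $E$ is globally generated, $H^1(E)=0$, and $e\geq2g+2$.
\end{itemize}

\emph{Step 1: a cone of extensions.} Let $\EE=\Ext^1(L^2\otimes K,\OO^{n-2})$. This vector space parameterizes objects $F$ of $\cB$ together with $n-2$ pointwise independent sections. Hence $\EE\to\cB$ is smooth on the open set $\EE_0$ where $H^1(F)=0$.

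Let $\Sigma\subset\EE_0$ be the preimage of $[E]$. Since $E$ is globally generated of rank $n-1$, any $n-2$ general sections are pointwise independent. So $\Sigma$ is the image of a nonempty open subset of $H^0(E)^{n-2}$. It is therefore irreducible, and it is smooth of codimension $u$. It is also invariant under scaling. Let $\tilde\Sigma$ be the normalization of its closure in $\EE$. The coordinate ring of $\tilde\Sigma$ is nonnegatively graded, with degree zero part $\Bbbk$. So scaling contracts $\tilde\Sigma$ to a single point $o$.

\emph{Step 2: connectedness.} Let $U_2\subset H^0(L)^3$ be the open set of unramified maps to $\PP^2$, and put $U'=U_2\times H^0(L)^{n-2}\subset U$. A general projection of an unramified curve to $\PP^2$ is unramified. Hence $U_2$ is nonempty, and $U'$ meets every $\GL_{n+1}$-orbit in $U$. In particular, $U'$ meets every component of $\M(E)$.

For $f=(\bar f,h)\in U'$, the last $n-2$ coordinate vectors give an exact sequence
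$$0\longrightarrow\OO^{n-2}\longrightarrow N(f)\longrightarrow N(\bar f)=L^2\otimes K\longrightarrow0.$$
This defines a morphism $U'\to\EE$ over $\cB$ that is equivariant for scaling $h$. Set
$$Y=U'\times_\EE\tilde\Sigma.$$
The scheme $Y$ is finite over $U'$ and contains $\M(E)\cap U'$ as an open subset. Scaling contracts $Y$ onto the irreducible subset $U_2\times\{0\}\times\{o\}$. So $Y$ is nonempty and connected.

\emph{Step 3: irreducibility.} The scheme $Y$ is defined by $\dim\EE$ equations in the normal variety $U'\times\tilde\Sigma$. Thus every component has dimension at least $\dim U-u$. The preimage $Y_\Omega$ of $\Omega$ has dimension at most $\dim U-u-3$, so it contains no component.

Let $\tilde D$ be the normalization of $D$. Closure and normalization commute with smooth base change, so $\tilde\Sigma$ agrees with $\EE_0\times_\cB\tilde D$ over $\EE_0$. Therefore
$$Y\setminus Y_\Omega=(U'\setminus\Omega)\times_\cB\tilde D.$$
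This scheme is smooth over $\tilde D$. Hence it is normal of dimension $\dim U-u$, and the preimage of $[E]$ is dense in it.

It follows that distinct components of $Y$ can meet only inside $Y_\Omega$. If two of them met at a closed point $y$, then removing $Y_\Omega$ would disconnect $\operatorname{Spec}\widehat\OO_{Y,y}$. This contradicts Theorem \ref{thm-grothendieck}, because the completed local rings of a normal variety are domains. Since $Y$ is connected, it is irreducible.

We conclude that $\M(E)$ is nonempty and irreducible of codimension $u$. It is locally defined by $u$ equations and is smooth outside $\Omega$, so it is a normal local complete intersection. Since $\cB$ is smooth, every component of $\nu^{-1}(D)$ has codimension at most $u$. Each one therefore meets the smooth locus of $\nu$, where $\M(E)$ is dense in $\nu^{-1}(D)$. This proves the statement about the closure.

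\emph{Step 4: embeddings.} Suppose that the general member of $\M(E)$ is not injective. Then for some points $p\neq q$, the locus in $\M(E)$ where $f(p)=f(q)$ in $\PP^n$ has a component of codimension at most $2$. This component is not contained in $\Ob(p+q)$. At a point outside $\Ob(p+q)$, the scheme $\M(E)$ is smooth with tangent space $\ker\kappa$, and $\ker\kappa+V(-p-q)=V$. So the evaluation map $\M(E)\to L_p^{n+1}\oplus L_q^{n+1}$ is smooth there. Hence the condition $f(p)=f(q)$ has codimension $n\geq3$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-all}
Let $F$ be a vector bundle of rank $n-1$ on $C$.
\begin{enumerate}
\item Suppose that $F$ is semistable of degree $(n+1)e+2g-2$, with $e\geq(B+14n^2)(g+1)$. Then $F$ is the normal bundle of a nondegenerate embedding $C\to\PP^n$. The space of such embeddings has exactly $(n+1)^{2g}$ irreducible components.
\item Some twist of $F$ by a line bundle is the normal bundle of an embedding $C\to\PP^n$ if and only if $n$ is even or $\deg F$ is even.
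\end{enumerate}
\end{corollary}
\begin{proof}
If $N_f\cong F$, then $L=f^*\OO(1)$ satisfies $L^{n+1}\otimes K\cong\det F$. In case (1), this equation has exactly $(n+1)^{2g}$ solutions $L$. Semistability gives $h^0(\End F)\leq(n-1)^2$, so $h^1(\End F)\leq(n-1)^2g$. Thus Theorem \ref{thm-main} applies to $E=F\otimes L^{-1}$ for each solution. The embeddings are nondegenerate because $E$ has no trivial quotient.

For (2), a twist of $F$ by a line bundle of degree $a$ can be a normal bundle only if
$$\deg F+(n-1)a\equiv2g-2\pmod{n+1}.$$
This congruence is solvable exactly when $n$ or $\deg F$ is even. Twisting does not change $h^1(\End F)$, so Theorem \ref{thm-main} applies to every sufficiently large solution $a$.
\end{proof}

\section{Examples}\label{sec-examples}
In this section, we test the bounds against rational curves that pass many times through one point. Let $C=\PP^1$ and $n\geq4$.

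\begin{proposition}\label{prop-example}
Let $e=d+k$, where $d\geq n-1$ and $(n-2)(2k-1)\geq2d-2$. Let $\bar E$ be the balanced bundle of rank $n-2$ and degree $2d-2$, and let $E=\bar E\oplus\OO(2k)$. Then $u(E)=2(n-1)k-2e-n+4$, and $\M(E)$ has a component of codimension at most
$$(n-1)k=\frac{u(E)+n-4}2+e.$$
\end{proposition}
\begin{proof}
Every summand of $\bar E$ has degree at most $2k-1$. Hence $u(E)=(n-2)(2k-1)-(2d-2)$ and $\Ext^1(\bar E,\OO(2k))=0$. By Sacchiero's theorem \cite{Sa}, a general map $\bar f:\PP^1\to\PP^{n-1}$ of degree $d$ has $N(\bar f)\cong\bar E$. For general forms $q$ and $h$ of degrees $k$ and $e$, Lemma \ref{lem-cone} shows that $(q\bar f,h)\in\M(E)$. These tuples form a family of dimension $n(d+1)+k+e+1$, which has codimension $(n-1)k$ in $U$.
\end{proof}

\subsection{The factor one half}
Take $d=n-1$ and let $e$ tend to infinity. The ratio of $(n-1)k$ to $u(E)$ tends to $\frac{n-1}{2(n-2)}$. So the factor $\frac12$ in Theorem \ref{thm-half} cannot be replaced by a larger constant independent of $n$. The chains of conic relations in \cite[\S4.2]{CR} lead to the same conclusion.

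\subsection{The linear range}
The component in Proposition \ref{prop-example} has excess dimension as soon as $u(E)>2e+n-4$. For fixed $e$, increasing $k$ by one increases $u(E)$ by $2(n-1)$. Hence, for every large $e$, there is a locus of excess dimension with $u(E)\leq2e+3n-6$. In particular, the constant $14$ in Theorem \ref{thm-main} cannot be replaced by any number less than $\frac12$. We do not know whether these examples are extremal.

\begin{question}
Does every component $Z$ of $\M(E)$ satisfy
$$\codim Z\gtrsim\min\Big(u(E),\ \frac{u(E)}2+e\Big)?$$
Is $\M(E)$ irreducible of the expected dimension whenever $u(E)\leq2e-B(g+1)$?
\end{question}

\end{document}
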